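\documentclass[onecolumn,fleqn,nobibnotes]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\HH}{{\cal H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\as}{\alpha_s}

\begin{document}

\title{DVCS on a photon at next-to-leading logarithmic accuracy\\
and related exclusive meson production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute deeply virtual Compton scattering on a real photon,
$\gamma^*\gamma\to\gamma\gamma$, for $\Lambda_{\rm QCD}^2\ll -t\ll Q^2$. The
logarithms of $Q^2/|t|$ are summed to next-to-leading accuracy, with running
coupling and quark--gluon mixing. All leading-twist helicity amplitudes,
including their real parts, are obtained as explicit contour integrals whose
only hadronic parameter is $\as$. No dipole--dipole model, slope parameter or
skewedness ansatz is needed. At leading logarithmic accuracy we also give the
amplitude for $\gamma_L^*\gamma\to V_L\gamma$, $V=\rho,\phi$, and closed
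high-energy formulas for both reactions. The two highest logarithms at order
$\as^2$ are checked against an independent dipole--dipole calculation.
\end{abstract}

\maketitle

\section{Introduction}

The pointlike coupling of the photon to quarks makes two-photon collisions an
unusually clean test of QCD. The leading and next-to-leading logarithmic (LL
and NLL) terms of the photon structure function follow from an inhomogeneous
evolution equation \cite{Witten}. When the target has a large virtuality, the
boundary condition of that equation is calculable as well \cite{UW}. At high
energy the same collisions are often described as the scattering of two color
dipoles, with a modeled dipole--dipole cross section \cite{TKM,later}.

Much less is known about the exclusive counterpart, deeply virtual Compton
scattering (DVCS) on a photon. Machado \cite{Machado} estimated its forward
cross section, and that for $\gamma^*\gamma\to V\gamma$, in the saturation model
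of Ref.~\cite{TKM}. That estimate changes by a factor of three with the choice
of effective dipole radius. It omits the real part and assumes both a
skewedness factor and an exponential $t$ dependence. Friot, Pire and
Szymanowski \cite{Friot} introduced the generalized parton distributions (GPDs)
of the photon and found the logarithmic term of the amplitude at order $\as^0$.
Later work added transverse momentum transfer at the same order \cite{MN}, and
leading-order nonsinglet evolution in the crossed channel \cite{GDA}. The
related gluon amplitudes are known at fixed order \cite{BHV,GTW}. For
$W^2\to\infty$, diffractive photon production has been computed from two-gluon
and leading-order BFKL exchange \cite{BFKLphoton}. To our knowledge, the
renormalization group improved amplitude with singlet evolution has not been
given.

In this work we obtain it at NLL accuracy. The momentum transfer plays the role
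that the target virtuality has in Ref.~\cite{UW}, and makes the boundary
condition perturbative although the target is real. With $L=\ln(Q^2/|t|)$, we
sum all terms $\as^nL^{n+1}$ and $\as^nL^n$ at leading power in $|t|/Q^2$ and
$\Lambda_{\rm QCD}^2/|t|$. We take collinear factorization \cite{fact}, the
one-loop coefficient functions and the two-loop evolution kernels from the
literature, and use the conformal partial wave method developed for the nucleon
\cite{BM,COPE,KMPS}. Section II derives the evolution equation and its boundary
condition. Section III gives the amplitudes and their high-energy limits.
Section IV compares them with the dipole and Born calculations.

\section{Collinear picture for $\gamma\gamma$ scattering}

Consider $\gamma^*(q)\gamma(p)\to\gamma(q')\gamma(p')$, with $Q^2=-q^2$,
$W^2=(p+q)^2$, $t=(p'-p)^2$ and
\begin{equation}
\xi=\frac{Q^2}{2W^2+Q^2},\qquad y=\frac1\xi .
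\end{equation}
There are $n_f$ massless flavors and $N_c=3$ colors. We write
$E_k=\sum_qe_q^k$, $\bar x=1-x$, $S(N)=\psi(N+1)-\psi(1)$ and
\begin{equation}
a=\frac{\as}{2\pi},\qquad \frac{da}{d\ln\mu^2}=-ba^2-b'a^3,\qquad
b=\frac{11}{2}-\frac{n_f}{3},\qquad b'=\frac{51}{2}-\frac{19n_f}{6}.
\end{equation}
At leading twist the virtual photon is transverse. The amplitudes which
conserve both helicities are ${\cal M}=4\pi\alpha(\HH^+\pm\HH^-)$, the sign
depending on the relative helicity of the two photons. At lowest order the
vector ($+$) and axial ($-$) form factors are
\begin{equation}
\HH^\pm=\sum_qe_q^2\int_{-1}^1dx
\left[\frac1{\xi-x-i0}\mp\frac1{\xi+x-i0}\right]H_q^\pm(x,\xi,t).
\label{cff}
\end{equation}
We denote by $\HH^\pm_f$ the same quantities with a flip of the target
helicity, and by $4\pi\alpha\HH_T$ the amplitude in which both helicities flip
with $J_z$ conserved. The label $\pm$ is dropped when a formula holds in both
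sectors.

Let us introduce the monic Gegenbauer polynomials and a normalization factor,
\begin{equation}
c_n^\lambda(x,\xi)=x^n\,{}_2F_1\!\left(-\frac n2,\frac{1-n}2;1-n-\lambda;
\frac{\xi^2}{x^2}\right),\qquad
C_N=\frac{2^{N+1}\Gamma(N+\frac32)}{\sqrt\pi\,\Gamma(N+2)},
\label{geg}
\end{equation}
with $c_n^\lambda(y)\equiv c_n^\lambda(y,1)$. The conformal moments form a
column $h_N$ with $n_f+1$ entries,
\begin{equation}
\frac{\alpha}{2\pi}h_N^q=C_Ny^N\!\int_{-1}^1\!dx\,c_{N-1}^{3/2}H_q,\qquad
\frac{\alpha}{2\pi}h_N^g=\frac{C_Ny^N}{2}\!\int_{-1}^1\!dx\,c_{N-2}^{5/2}H_g,
\end{equation}
where $H_g\to xg(x)$ in the forward limit. The spin $N$ is even in the vector
sector and odd in the axial one. The target also contains the photon itself,
with the helicity-conserving GPD
$H^\pm_\gamma=(1-\xi^2)[\delta(1-x)\pm\delta(1+x)]$. Its moment, and a
derivative needed below, are
\begin{equation}
\Phi_N(y)=C_N(y^2-1)\,c^{5/2}_{N-2}(y),\qquad
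\Phi'_N(y)=C_N(y^2-1)\,\partial_\lambda c^\lambda_{N-2}(y)\big|_{\lambda=5/2}.
\end{equation}

To first order in $\alpha$ the photon GPD does not evolve, and it acts as a
source:
\begin{equation}
\frac{dh}{d\ln\mu^2}=(aP_0+a^2P_1)\,h+(k_0+ak_1)\,\Phi .
\label{rge}
\end{equation}
Here $P_i$ and $k_i$ are triangular matrices in the spin. Their diagonal entries
$P_{iN}$ and $k_{iN}$ are the usual $\overline{\rm MS}$ Mellin moments of the
parton and photon splitting functions, unpolarized or polarized \cite{fw}. The
one-loop matrices are diagonal. In terms of the row
$\ee=(e_u^2,e_d^2,\dots;0)$,
\begin{equation}
k_{0N}=2N_c\,u_N\,\ee^T,\qquad P^{qg}_{0N}=u_N,\qquad
u_N^+=\frac{N^2+N+2}{N(N+1)(N+2)},\qquad u_N^-=\frac{N-1}{N(N+1)} .
\end{equation}

The off-diagonal part of $P_1$ was found by Belitsky and M\"uller \cite{BM}. In
our normalization it reads, in both sectors,
\begin{equation}
P_1^{\rm off}=[R,P_0]-b\,[D,P_0],\qquad R=DP_0+G .
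\label{off}
\end{equation}
The entries $D_{MN}$ and $G_{MN}$ vanish unless $M=N+2r$ with $r=1,2,\dots$.
Put $\Omega=(M-N)(M+N+1)$ and ${\cal S}=S(N+r)-S(r-1)+2S(2r-1)-S(M)$, and let
$(x)_4=x(x+1)(x+2)(x+3)$. The nonzero entries are
\begin{align}
&D^{qq}_{MN}=\frac{2(2M+1)N(N+1)}{M(M+1)\,\Omega},\qquad
D^{gg}_{MN}=\frac{N-1}{M-1}D^{qq}_{MN},\qquad
G^{gq}_{MN}=\frac{2C_F(2M+1)}{(M-1)M(M+1)},\nonumber\\
&G^{qq}_{MN}=C_FD^{qq}_{MN}\left\{2{\cal S}
+\frac{[{\cal S}-S(M)]\,\Omega}{N(N+1)}\right\},\label{DG}\\
&G^{gg}_{MN}=C_AD^{gg}_{MN}\left\{2{\cal S}+[{\cal S}-S(M)]
\left[\frac{(M-1)_4}{(N-1)_4}-1\right]+\frac{2\Omega}{(N-1)_4}\right\},\nonumber
\end{align}
where the $qq$ entries are diagonal in flavor. The matrix $D^{qq}$ represents
the operation $c^{3/2}_{M-1}\to\partial_\lambda c^\lambda_{M-1}|_{3/2}$ on the
moments.

The diagrams for $k_1$ are those of the $C_FT_F$ parts of $P_1^{qg}$ and
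$P_1^{gg}$, with $T_F\to N_ce_q^2$ and without the gluon self-energy, which is
diagonal in the spin. The $C_FT_F$ part of Eq.~(\ref{off}) in the gluon column
is $R^{iq}P_0^{qg}-P_0^{iq}DP_0^{qg}$, for $i=q,g$. Hence
\begin{equation}
k_1^{\rm off}=Rk_0-P_0Dk_0 .
\label{koff}
\end{equation}
We now extend the conformal rotation of Ref.~\cite{COPE} to the photon,
\begin{equation}
\hat h=(1-aR)\,h-Dk_0\Phi .
\label{rot}
\end{equation}
Since $h$ is of order $1/a$, NLL accuracy requires $d\hat h/d\ln\mu^2$ through
order $a$. By Eq.~(\ref{rge}), the coefficient of $a\Phi$ in this derivative is
$k_1-Rk_0+P_0Dk_0$, and that of $a^2\hat h$ is $P_1-[R,P_0]+bR$. Using
Eqs.~(\ref{off}) and (\ref{koff}) we get
\begin{equation}
\frac{d\hat h_M}{d\ln\mu^2}=(aP_{0M}+a^2P_{1M})\hat h_M+(k_{0M}+ak_{1M})\Phi_M
+a^2\sum_{N<M}V_{MN}\hat h_N,\qquad V_{MN}=b\,(P_{0M}D_{MN}+G_{MN}).
\label{rgehat}
\end{equation}
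The source is now diagonal, but the running of the coupling still mixes
different spins. For example, $V_{31}=7bC_F/72$ for a nonsinglet combination.
This mixing is not included in the two-loop evolution used in Ref.~\cite{KMPS}.
It is of NLL order, and we keep it.

The same rotation brings the one-loop coefficient functions to their conformal
form \cite{COPE,KMPS}. At $\mu^2=Q^2$, and for $|y|<1$, the factorization
formula becomes
\begin{align}
&\HH=\frac\alpha\pi\sum_N\left[(\ee+a\,\mathbf w_N)\,\hat h_N
+2N_cE_4\,\hat w^g_N\,\Phi_N\right],\qquad
\mathbf w_N=(e_u^2\hat w_N^q,e_d^2\hat w_N^q,\dots;E_2\hat w_N^g),\label{ope}\\
&\hat w_N^q=w_N^q-s_NP^{qq}_{0N},\qquad \hat w_N^g=w_N^g-s_Nu_N,\qquad
s_N=S(N+\tfrac12)-S(N+1)+2\ln2 .\nonumber
\end{align}
Here $w_N^{q,g}$ are the standard one-loop $\overline{\rm MS}$ coefficients of
the structure functions $F_1$ and $g_1$. In particular,
$w_N^{g+}=-u_N^+S(N-1)-1/(N+2)$ and $w_N^{g-}=-u_N^-[S(N-1)+1]$. The photon term
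in Eq.~(\ref{ope}) is the gluon term with $\as T_F\to\alpha N_ce_q^2$, because
the photon subtraction in Eq.~(\ref{rot}) follows from $R^{qg}$ by that same
replacement.

It remains to find $\hat h_N$ at $\mu^2=-t$. By the usual power counting this is
a short-distance quantity. Soft gluons decouple from the colorless photons, and
the twist-two distribution amplitude of a transverse photon is chiral-odd and
vanishes in massless perturbation theory. The hadronic component is therefore a
power correction in $\Lambda_{\rm QCD}^2/|t|$, and at NLL accuracy we need only
the quark triangle. The corresponding gluon matrix element was studied in
Ref.~\cite{BHV}. We derive it here in a form suited to taking moments.

We use the light-cone gauge, with $n\cdot p=1+\xi$ and $n\cdot p'=1-\xi$. The
active quark carries the fractions $z_1=(x+\xi)/(1+\xi)$ and
$z_2=(x-\xi)/(1-\xi)$ of the two photons. Split the spectator propagator into
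its on-shell numerator and its instantaneous part. The latter conserves
helicity and contributes only for $|x|<\xi$, where it is proportional to
$(x^2-\xi^2)/(\xi\bar x)$ times a logarithmic bubble. The former gives a product
${\cal N}$ of two light-cone vertices
$(z\delta_{\sigma'\sigma}-\bar z\delta_{\sigma',-\sigma})\,
\bm\epsilon_\sigma\!\cdot\bm k$, for photon helicity $\sigma$ and quark helicity
$\sigma'/2$. This product does not depend on the minus component of the loop
momentum. Combining the denominators with Feynman parameters
$\beta_1+\beta_2\le1$ gives
$H_q^\pm=(\alpha N_ce_q^2/2\pi)[F^\pm(x)\mp F^\pm(-x)]$, where, apart from the
instantaneous term,
\begin{equation}
F(x)=\frac{1-\xi^2}{\bar x}\int d\beta_1d\beta_2\,
\delta\big(\bar x-\beta_1(1+\xi)-\beta_2(1-\xi)\big)
\int\frac{d^{2-2\epsilon}\bm l}{\pi}\frac{\cal N}{(\bm l^2-t\beta_1\beta_2)^2}.
\label{tri}
\end{equation}
The relative momenta in the vertices are $\bm k_1=\bm l+\beta_2(1-\xi)\bm\tau$
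and $\bm k_2=\bm l-\beta_1(1+\xi)\bm\tau$, with $(1-\xi^2)\bm\tau^2=-t$.

Without helicity flip, ${\cal N}=Z^\pm\,\bm k_1\!\cdot\bm k_2$ with
$Z^\pm=z_1z_2\pm\bar z_1\bar z_2$, that is
\begin{equation}
Z^-=1-\frac{2\bar x}{1-\xi^2},\qquad Z^+=Z^-+\frac{2\bar x^2}{1-\xi^2}.
\end{equation}
In the divergent $\bm l^2$ term, the spin trace in $2-2\epsilon$ transverse
dimensions replaces $Z$ by $(Z-\epsilon)/(1-\epsilon)$. We use the
't~Hooft--Veltman $\gamma_5$, as appropriate for the standard polarized kernels.
For $x>\xi$ the delta function integrates to $\bar x/(1-\xi^2)$, and the average
of $\ln\beta_1\beta_2$ on its support is $\ln\bar z_1\bar z_2-2$. After
$\overline{\rm MS}$ subtraction,
\begin{equation}
F^\pm(x)=Z^\pm\ln\frac{\mu^2(1-\xi^2)}{-t\,\bar x^2}-(1-Z^\pm),\qquad x>\xi .
\label{outer}
\end{equation}

Equation (\ref{outer}) determines the moments. By Lorentz and gauge invariance,
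the helicity-conserving matrix element of a spin-$N$ operator is the tree-level
structure $1-\xi^2$ times a polynomial in $\xi$ of degree at most $N-2$. It is
therefore fixed by its expansion up to terms $O(\xi^N)$. We write $\doteq$ for
equality up to such terms. Both parts of $F$ stay bounded in $|x|<\xi$ as
$\xi\to0$, so this region contributes $O(\xi^N)$, and we may use
Eq.~(\ref{outer}) on all of $0<x<1$. Define
\begin{equation}
\langle f\rangle_\delta=(1-\xi^2)^{-\delta}\int_0^1dx\,\bar x^{2\delta}\,
c_{N-1}^{3/2+\delta}(x,\xi)\,f(x).
\end{equation}
The derivative in $\delta$ generates both the logarithm in Eq.~(\ref{outer}) and
the subtraction $Dk_0\Phi$ in Eq.~(\ref{rot}). Thus, at $\mu^2=-t$,
\begin{equation}
\frac{\xi^N\,\hat h_N^q}{2N_ce_q^2\,C_N}\doteq
-\partial_\delta\langle Z\rangle_\delta\big|_{\delta=0}-\langle1-Z\rangle_0 .
\label{mom}
\end{equation}
Termwise integration of Eq.~(\ref{geg}) gives
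$\int_0^1dx\,\bar x^{s-1}c^\lambda_{N-1}\doteq
{\rm B}(N,s)\,c^{\lambda-s}_{N-1+s}(1,\xi)$, with ${\rm B}$ the beta function.
Euler's transformation gives
$c^\lambda_\nu(1,\xi)=(1-\xi^2)^{1/2-\lambda}c^{1-\lambda}_{\nu+2\lambda-1}(1,\xi)$.
Together they imply
\begin{equation}
\left\langle\frac{\bar x^m}{(1-\xi^2)^m}\right\rangle_\delta\doteq
{\rm B}(N,1+m+2\delta)\,c_{N-m}^{1/2+m+\delta},\qquad m=0,1,2,
\end{equation}
where the arguments $(1,\xi)$ are understood. Let
$\varphi_\delta=(1-\xi^2)c_{N-2}^{5/2+\delta}$. The Gegenbauer differential
equation at $x=1$ reads
$(N+1+2\delta)c_N^{1/2+\delta}=(N-1)\varphi_\delta+(2+2\delta)c_{N-1}^{3/2+\delta}$.
It follows that
\begin{align}
&\langle Z^-\rangle_\delta\doteq\frac{{\rm B}(N,1+2\delta)}{N+1+2\delta}
\left[(N-1)\varphi_\delta-2\delta\,c_{N-1}^{3/2+\delta}\right],\nonumber\\
&\langle Z^+-Z^-\rangle_\delta\doteq2\,{\rm B}(N,3+2\delta)\,\varphi_\delta,\qquad
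\langle1-Z^-\rangle_0\doteq\frac{2\,c_{N-1}^{3/2}}{N(N+1)} .
\end{align}
The terms $c^{3/2}_{N-1}$ cancel in Eq.~(\ref{mom}). What remains has degree at
most $N$ and contains the factor $1-\xi^2$, so it is the exact moment:
\begin{equation}
\hat h_N\big|_{\mu^2=-t}=2N_c\,\ee^T\,(v_N\Phi_N-u_N\Phi'_N),\qquad
v_N^-=2S(N+1)\,u_N^-,\qquad v_N^+=2S(N+1)\,u_N^+-\frac{8}{N(N+2)^2}.
\label{bc}
\end{equation}

With a flip of the target helicity, ${\cal N}$ is, up to a phase,
$2(z_1\bar z_2\pm\bar z_1z_2)(\bm\epsilon_\sigma\!\cdot\bm k_1)
(\bm\epsilon_\sigma\!\cdot\bm k_2)$. Only the term quadratic in $\bm\tau$
survives, and its factor $|t|\beta_1\beta_2$ is canceled by the $\bm l$ integral.
Up to phases, $F_f^+=2x\chi(x)$ and $F_f^-=2\xi\chi(x)$, where $\chi$ is the
$\beta$ integral of the delta function in Eq.~(\ref{tri}). By the
Hermite--Genocchi formula, $\int dx\,\chi f''$ is the divided difference of $f$
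at the points $1,\xi,-\xi$. The choice $f=(x^2-\xi^2)c^{3/2}_{N-1}$ has
$f''=N(N+1)c^{3/2}_{N-1}$, so
$\int dx\,\chi\,c^{3/2}_{N-1}=c^{3/2}_{N-1}(1,\xi)/[N(N+1)]$. With the recurrence
$xc^{3/2}_{N-1}=c^{3/2}_N+\xi^2\frac{N^2-1}{4N^2-1}c^{3/2}_{N-2}$ we find the
flip moments $2N_c\ee^T\Theta_N$, where
\begin{equation}
\Theta_N^+=2C_N\left[\frac{c_N^{3/2}(y)}{(N+1)(N+2)}
+\frac{(N+1)\,c_{N-2}^{3/2}(y)}{N(4N^2-1)}\right],\qquad
\Theta_N^-=\frac{2C_N\,c^{3/2}_{N-1}(y)}{N(N+1)} .
\label{bcflip}
\end{equation}

\section{Results for DVCS and exclusive meson production}

Let us now solve Eq.~(\ref{rgehat}). From here on $a=a(Q^2)$ and
$\rho=\as(-t)/\as(Q^2)$. Write $\eta_N=P_{0N}/b=\sum_i\eta_{Ni}\Pi_{Ni}$, where
the $\Pi_{Ni}$ project on the nonsinglet and the two singlet eigenspaces. Define
the entire functions
\begin{equation}
J(\eta)=\frac{\rho^\eta-1}{\eta},\qquad
K(\eta',\eta)=\frac{\rho^{\eta-1}J(\eta'-\eta+1)-J(\eta')}{\eta-1}.
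\end{equation}
When the coupling is taken as the evolution variable, $b'$ is absorbed into
\begin{equation}
V_{NN}\equiv P_{1N}-\frac{b'}{b}P_{0N},\qquad
\bar k_{1N}=k_{1N}-\frac{b'}{b}k_{0N}.
\end{equation}
A source $j(a')$ in Eq.~(\ref{rgehat}) then contributes
$\int_a^{\rho a}da'\,(a'/a)^{\eta}j(a')/(ba'^2)$ to the solution. The source
$k_0\Phi$ gives the LL result
\begin{equation}
\hat h_N=f_N\Phi_N,\qquad f_N=\frac{J(\eta_N-1)\,k_{0N}}{b\,a}.
\label{LL}
\end{equation}
There are three NLL corrections. The boundary value (\ref{bc}) is multiplied by
$\rho^{\eta_N}$. The source $a'\bar k_1\Phi$ gives $J(\eta_N)\bar k_{1N}\Phi_N/b$.
The source $a'^2V\hat h$, evaluated on the LL solution, gives $K/b^2$ between
the projectors. The flip moments (\ref{bcflip}) have no source and start at NLL
order, so they are only multiplied by $\rho^{\eta_N}$.

Inserting all this in Eq.~(\ref{ope}) and collecting the coefficient of each
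$\Phi_N$, we obtain
\begin{equation}
\HH^\pm=\frac\alpha\pi\sum_NT_N^\pm(y),\qquad
T_N=A_N\Phi_N-u_NU_N\Phi'_N,\qquad
\HH_f^\pm=\frac\alpha\pi\sum_NU^\pm_N\Theta_N^\pm ,
\label{series}
\end{equation}
where $U_N=2N_c\,\ee\,\rho^{\eta_N}\ee^T$ and
\begin{align}
A_N={}&(\ee+a\,\mathbf w_N)f_N+2N_cE_4\,\hat w_N^g+v_NU_N
+\frac1b\,\ee\,J(\eta_N)\,\bar k_{1N}\nonumber\\
&+\frac1{b^2}\sum_{M=N,N+2,\dots}\ \sum_{i,j}K(\eta_{Mi},\eta_{Nj})\;
\ee\,\Pi_{Mi}V_{MN}\Pi_{Nj}\,k_{0N}.
\label{AN}
\end{align}
The sums start at $N=2$ for $\HH^+$ and $\HH_f^+$, at $N=3$ for $\HH^-$, and at
$N=1$ for $\HH^-_f$.

These series must be continued from $|y|<1$ to the physical region $y>1$. As in
Ref.~\cite{KMPS}, we use a Sommerfeld--Watson transformation. The forward moments
are continued from even or odd $N$ as usual, the sum over $M=N+2r$ is continued
at fixed $r$, and
\begin{equation}
c_\nu^\lambda(y)=\frac{\Gamma(\lambda)\Gamma(\nu+2\lambda)}
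{2^\nu\Gamma(2\lambda)\Gamma(\nu+\lambda)}\,
{}_2F_1\!\left(-\nu,\nu+2\lambda;\lambda+\frac12;\frac{1-y}2\right).
\end{equation}
Every term is analytic for ${\rm Re}\,N>1$. The branch points of the eigenvalues
cancel in the sums over projectors, since $J$ and $K$ are entire.

For ${\rm Re}\,N\ge3/2$ the evolution factors are bounded, because the diagonal
entries of $P_{0N}$ behave as negative multiples of $\ln N$ and the others are
bounded. The expansion $S(x)=\gamma_E+\ln(x+\frac12)+O(x^{-2})$ gives
\begin{equation}
{\cal S}-S(M)=\ln\left[1-\frac{(N+\frac12)^2}{(M+\frac12)^2}\right]+O(r^{-2}),
\qquad\text{so that}\qquad
V_{MN}=O\!\left(\frac{|N|\ln|M|}{r\,|M|}\right).
\end{equation}
The sum over $M$ therefore converges absolutely, and $A_N$ and $u_NU_N$ are
$O(1/|N|)$ up to logarithms. For $y=\cos\theta$, both $\Phi_N$ and $\Phi'_N$ are
$O(|N|^{-1/2}e^{\theta|{\rm Im}N|})$. The series thus converge absolutely, which
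justifies collecting terms, and they equal the sums of residues of
\begin{equation}
\boxed{\ \HH^\pm(\xi,t,Q^2)=\frac{i\alpha}{4\pi}
\int_{3/2-i\infty}^{3/2+i\infty}dN\;
\frac{T_N^\pm(-y)\pm T_N^\pm(y)}{\sin\pi N},\qquad y=\frac1\xi+i0 .\ }
\label{main}
\end{equation}
The integral is analytic in the cut $y$ plane. On the cut its integrand still
falls as $|N|^{-3/2}$, up to logarithms, so it gives the physical boundary
value. Equations (\ref{AN}) and (\ref{main}) are our main result.

The form factor $\HH_f^+$ is given by Eq.~(\ref{main}) with the upper sign and
$T_N\to U^+_N\Theta^+_N$. The same holds for $\HH_f^-$ with
$T_N\to U^-_{N+1}\Theta^-_{N+1}$, after its first term $3\alpha N_cE_4/\pi$ is
added separately.

The double-flip amplitude involves only the gluon and photon transversity
operators. The gluon term is beyond NLL accuracy, since it needs both a two-loop
mixing and a coefficient of order $\as$. The one-loop coefficient of
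Ref.~\cite{HJ}, applied to the photon GPD, gives up to a phase
\begin{equation}
\HH_T=\frac{2\alpha N_cE_4}{\pi}\left[1+\frac{x_0^2-\xi^2}{1-\xi^2}
\ln\frac{x_0^2-1}{x_0^2-\xi^2}\right]_{x_0\to\xi}=\frac{2\alpha N_cE_4}{\pi}.
\end{equation}
Here $x_0$ is the generalized Bjorken variable, equal to $\xi$ for DVCS. At
$\xi=0$ the imaginary part of the general expression reproduces the known
$\sigma_\parallel-\sigma_\perp$ \cite{Budnev}, which confirms the normalization.
The unpolarized cross section is
\begin{equation}
\frac{d\sigma}{dt}=\frac{\pi\alpha^2}{(W^2+Q^2)^2}
\left[|\HH^+|^2+|\HH^-|^2+|\HH_f^+|^2+|\HH_f^-|^2+\tfrac12|\HH_T|^2\right].
\label{xs}
\end{equation}
The last three terms are formally beyond NLL accuracy in this sum, but the flip
amplitudes enter linearly in polarization asymmetries.

Let us turn to high energies, where $Y=\ln(1/\xi)$ is large and the vector sector
dominates. Up to powers of $\xi$ we have $\Phi_N=C_Ny^N$, and $\Phi'_N$ drops out
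because the leading coefficient of $c^\lambda_\nu$ does not depend on $\lambda$.
The NLL amplitude reduces to
\begin{equation}
\HH^+=\frac\alpha2\int\frac{dN}{2\pi i}\,\xi^{-N}
\left[i-\cot\frac{\pi N}2\right]C_NA^+_N .
\label{smallxi}
\end{equation}
The phase and the skewedness effect are both contained in this formula.

At LL accuracy the leading singularity, at $\omega=N-1=0$, can be evaluated as in
double asymptotic scaling \cite{DAS}. The singlet entries of $P_0$ are
$P_{\Sigma\Sigma}=O(\omega)$, $P_{\Sigma g}\simeq2n_f/3$,
$P_{g\Sigma}\simeq8/(3\omega)$ and $P_{gg}=6/\omega-11/2-n_f/3+O(\omega)$. The
singlet source is $4E_2$. For the large eigenvalue we find
\begin{equation}
\eta_+=\frac6{b\,\omega}-d_++O(\omega),\qquad
d_+=\frac1b\left(\frac{11}2+\frac{n_f}{27}\right),\qquad
\ee\,\Pi_+k_0\simeq\frac{16}{81}E_2^2\,\omega,\qquad
(\Pi_+k_0)^g\simeq\frac{16}9E_2 .
\label{plus}
\end{equation}
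Moreover $J(\eta_+-1)/(ba)\simeq\omega\rho^{\eta_+}/[6a(-t)]$ and $C_1=3/2$. Set
$\zeta=(6/b)\ln\rho$ and use
$\oint\frac{d\omega}{2\pi i}\,\omega^{n-1}e^{\omega Y+\zeta/\omega}
=(\zeta/Y)^{n/2}I_n(2\sqrt{\zeta Y})$. Then
\begin{equation}
{\rm Im}\,\HH^+\simeq\frac{4\pi\alpha E_2^2\,\rho^{-d_+}}{81\,\as(-t)\,\xi}
\left(\frac\zeta Y\right)^{3/2}I_3\big(2\sqrt{\zeta Y}\big),\qquad
\frac{d\sigma}{dt}\simeq\frac{4\pi\alpha^2}{Q^4}\,\big(\xi\,{\rm Im}\,\HH^+\big)^2 .
\label{DL}
\end{equation}
At fixed $\rho$ the relative corrections to this LL formula are $O(Y^{-1/2})$.
For $\zeta Y\gg1$ the saddle point is $\omega_*=\sqrt{\zeta/Y}$. It fixes the
energy exponent, the phase and the local slope:
\begin{equation}
\frac{\partial\ln(d\sigma/dt)}{\partial\ln W}\simeq4\omega_*,\qquad
\frac{{\rm Re}\,\HH^+}{{\rm Im}\,\HH^+}\simeq\frac\pi2\,\omega_*,\qquad
B(t)\equiv\frac{\partial\ln(d\sigma/dt)}{\partial t}
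\simeq\frac{6\,\as(-t)}{\pi\,\omega_*\,|t|}.
\label{slope}
\end{equation}
The collinear expansion requires $3\as/\pi\ll\omega_*$. At still higher energy a
BFKL resummation is needed.

Let us now consider $\gamma^*\gamma\to V\gamma$ at LL accuracy. The leading power
comes from a longitudinal photon and meson, a channel not included in
Ref.~\cite{Machado}. The leading-order factorization formula \cite{DVMP} is, up
to an overall sign,
\begin{align}
&{\cal M}_V=\sqrt{4\pi\alpha}\,\frac{2\pi\as(Q^2)f_V}{N_cQ}
\int_0^1dz\,\frac{\phi_V(z,Q^2)}{z\bar z}\;\HH_V,\nonumber\\
&\HH_V=\sum_qe_q^V\int_{-1}^1dx\,
\frac{2C_F\,xH^+_q+H^+_g}{(\xi-x-i0)(\xi+x-i0)} .
\end{align}
The distribution amplitude $\phi_V$ is normalized to one. The weights are
$e_u^V=e_u/\sqrt2$ and $e_d^V=-e_d/\sqrt2$ for the $\rho$ meson, and $e_s^V=e_s$
for the $\phi$. For a photon target we must replace $\as H_g$ by
$\as H_g+2N_ce_q^2\alpha H_\gamma$, since the two terms are of the same order.
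The integral of $H^+_\gamma$ equals $-2$. The coefficient of $c^{5/2}_{N-2}(x)$
in the expansion of $1/(1-x)$ is $2C_N/(N+2)$, by the Rodrigues formula.
Equation (\ref{LL}) then gives
\begin{equation}
\HH_V=\sum_qe_q^V\left\{\frac\alpha\pi\sum_{N\ {\rm even}}
\left[C_Ff_N^q+\frac{2f_N^g}{N+2}\right]\Phi_N(y)
-\frac{4N_ce_q^2\,\alpha}{\as(Q^2)}\right\},
\end{equation}
where the sum is continued to $y>1$ by Eq.~(\ref{main}). At high energy the gluon
dominates, and Eq.~(\ref{plus}) yields
\begin{equation}
{\rm Im}\,\HH_V\simeq\sum_qe_q^V\;
\frac{8\pi\alpha E_2\,\rho^{-d_+}}{27\,\as(-t)\,\xi}\;
\frac\zeta Y\,I_2\big(2\sqrt{\zeta Y}\big).
\end{equation}
The cross section is $d\sigma_L/dt=|{\cal M}_V|^2/[16\pi(W^2+Q^2)^2]$. Its only
hadronic inputs besides $\as$ are $f_V$ and $\phi_V$.

\section{Comparison with other theoretical approaches}

The dipole picture provides an independent test of Eq.~(\ref{AN}). A term of
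${\cal M}$ proportional to $W^2$ first appears at order $\as^2$, where it must
equal the exchange of two gluons between two dipoles. NLL accuracy predicts its
$L^3$ and $L^2$ coefficients.

On the collinear side this term comes from the pole of $A_N^+$ at $\omega=0$. The
chain $\gamma\to q\to g\to q$ gives $a^2(L^3/6)\,\ee P_0^2k_0$, with $u^+_1=2/3$
and $P_0^{gq}\simeq2C_F/\omega$. The two-loop poles are $20C_F/(9\omega)$ for the
pure-singlet entry of $P_1$, for each pair of flavors, and
$4N_cC_FE_2/(3\omega)$ for $k_1^g$ \cite{fw}. We also have $v_1^+=10/9$,
$w_1^{g+}=-1/3$ and $s_1=7/6$. The terms with $M>N$ have no pole at this order.
Therefore
\begin{equation}
A_N^+\Big|_{\rm pole}=\frac{16N_cC_FE_2^2\,a^2}{9\,\omega}
\left[\frac{L^3}6+\left(\frac53-\frac53+\frac53+\frac12\right)\frac{L^2}2\right].
\end{equation}
The four numbers come, in this order, from the boundary condition (\ref{bc}), the
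coefficient $\hat w^g$, the kernel $P_1$ and the source $k_1$. Equation
(\ref{smallxi}) gives
\begin{equation}
{\rm Im}\,{\cal M}=\frac{4N_cC_F}{9\pi}\,\alpha^2\as^2E_2^2\,\frac{W^2}{Q^2}
\left[L^3+\frac{13}2L^2+O(L)\right].
\label{check}
\end{equation}

On the dipole side, with $\bm\Delta^2=-t$, two-gluon exchange gives
\cite{BFKLphoton}
\begin{align}
&{\rm Im}\,{\cal M}=W^2\,\frac{8C_F\as^2}{N_c}
\int\frac{d^2\bm k\;{\cal I}_1\,{\cal I}_2}{\bm k^2(\bm\Delta-\bm k)^2},\nonumber\\
&{\cal I}_i=\frac{N_c\alpha E_2}{4\pi^2}\int dz\,d^2\bm r\,(z^2+\bar z^2)\,
\frac{\varepsilon_iK_1(\varepsilon_ir)}{r}\,e^{iz\bm\Delta\cdot\bm r}
\big(1-e^{-i\bm k\cdot\bm r}\big)\big(1-e^{-i(\bm\Delta-\bm k)\cdot\bm r}\big),
\end{align}
with $\varepsilon_1^2=z\bar zQ^2$ and $\varepsilon_2\to0$. The regions where
$\bm k^2$ is of order $|t|$ or below, or of order $Q^2$ or above, give at most
one power of $L$. Between them,
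\begin{align}
&{\cal I}_1\simeq\frac{N_c\alpha E_2}{2\pi}\int_0^1dz\,(z^2+\bar z^2)
\ln\left(1+\frac{\bm k^2}{z\bar zQ^2}\right)
\simeq\frac{N_c\alpha E_2}{\pi}\,\frac{\bm k^2}{Q^2}\ln\frac{Q^2}{\bm k^2},
\nonumber\\
&{\cal I}_2\simeq\frac{N_c\alpha E_2}{2\pi}\int_0^1dz\,(z^2+\bar z^2)
\ln\frac{\bm k^2}{z\bar z|t|}
=\frac{N_c\alpha E_2}{3\pi}\left[\ln\frac{\bm k^2}{|t|}+\frac{13}6\right].
\end{align}
No constant accompanies the logarithm in ${\cal I}_1$, since the two parts of
$z^2+\bar z^2=1-2z\bar z$ give opposite constants. The remaining integral is
$\int_0^Ld\ell\,(L-\ell)(\ell+\frac{13}6)=\frac16(L^3+\frac{13}2L^2)$. This
reproduces Eq.~(\ref{check}), including its normalization.

We can also compare with the Born results. For $\as\to0$ one has
$f_N\to Lk_{0N}$, and we recover the anomalous GPDs of Ref.~\cite{Friot}, with
$|t|$ in place of the squared quark mass. At $N=2$ the ratio
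$v_2^+/u_2^+=35/12$ agrees with the combination $12\ln(\mu^2/|t|)+35$ in the
two-photon matrix element of the energy-momentum tensor \cite{TJJ}.

Finally, Ref.~\cite{Machado} obtains integrated cross sections by dividing the
forward value by a constant slope $B$. At fixed $\xi$ and leading twist, such a
forward cone contributes a term of order $1/(BQ^4)$, up to logarithms. In
Eq.~(\ref{xs}), however, $t$ enters only through $\as(-t)$. Any fixed interval of
small $|t|/Q^2$ therefore contributes a term of order $1/Q^2$. At large $Q^2$ the
region treated here outweighs the forward cone, and a constant slope misses the
leading power of the integrated cross section.

\section{Summary}

We have obtained all leading-twist helicity amplitudes of DVCS on a real photon
at NLL accuracy, for $\Lambda_{\rm QCD}^2\ll-t\ll Q^2$. The result includes
singlet evolution and the mixing of conformal spins caused by the running
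coupling. The normalization, the real part, the skewedness effect and the $t$
dependence all follow from $\as$. We also derived the LL amplitude for
longitudinal vector meson production and the high-energy limits of both
processes. The two highest logarithms at order $\as^2$ agree with dipole--dipole
scattering.

The calculation does not cover $|t|$ of order $\Lambda_{\rm QCD}^2$ or below,
where the boundary condition (\ref{bc}) must be replaced by a hadronic input.
Saturation effects and the energy logarithms beyond NLL collinear accuracy are
also not included. In those regions, models such as that of Ref.~\cite{Machado}
are still needed.

\end{document}
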